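\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\title{$C^1$-Classification of Almost Riemannian Distance Functions on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We classify the germs at the center of almost Riemannian distance functions on surfaces up to $C^1$ changes of variables. The step is arbitrary. In step 3, where the problem was posed by Agrachev, there is exactly one modulus.
\end{abstract}

\section{Introduction}

On a Riemannian surface, the distance from a point becomes the Euclidean norm in normal coordinates. Nothing of this kind is available if the vector fields of the orthonormal frame are collinear at the point. Arbitrarily small spheres then have corners, and these corners run into the center. Agrachev \cite[Problem IV]{A1} asked for a $C^1$-classification of the germs of such distance functions for generic structures of step~3, that is, at tangency points. He proposed this as a two-dimensional version of the problem on Martinet and Engel spheres. We solve the two-dimensional problem, in any step and with no genericity assumption; the questions in higher dimensions are not treated here.

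Theorem~1 gives a complete finite system of invariants. They are Taylor coefficients that describe the position of the two corners of the radius $r$ sphere and the jump of the differential of the distance at these corners. Theorem~2 answers Agrachev's question: in step 3, the germ is equivalent to the distance from the origin for the frame $\partial_x,\ (x^2+ax^3)\partial_y$, with a unique $a\ge0$. The number $4a$ is the absolute value of the residue of the Gaussian curvature along a geodesic through the center. Theorem~3 provides polynomial normal forms in higher steps. A generic germ of step $2,3,4,5,6,7,\ldots$ has $1,1,3,4,7,8,\ldots$ moduli. We also explain why $C^1$ is the interesting category: there are no bi-Lipschitz moduli, while a $C^\infty$ equivalence preserves the whole Taylor series of the structure.

The closest earlier work is that of Bonnard, Charlot, Ghezzi and Janin \cite{BCGJ}. They expanded the exponential map at a tangency point to the first order beyond the nilpotent approximation and found that the cut locus generically has a cusp; we use the same rescaling. The cut locus in step 2 was described by Charlot \cite{C}. Classifications of the structures themselves, up to isometries and up to Lipschitz equivalence, are the subject of \cite{BCG} and \cite{BCGS}.

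\section{Almost Riemannian structures}

Our general reference is \cite{ABB}; smooth means $C^\infty$. Let $X_1,X_2$ be a bracket generating pair of smooth vector fields on a surface $M$, and let $q_0\in M$. The distance $S(q)$ from $q_0$ to $q$ is the infimum of the times in which the system
$$
\dot q=u_1X_1(q)+u_2X_2(q),\qquad u_1^2+u_2^2\le1,
$$
can be steered from $q_0$ to $q$. Objects related to a second structure are marked with a tilde.

\begin{definition}
The germs of $S$ at $q_0$ and of $\tilde S$ at $\tilde q_0$ are $C^1$-equivalent if $\tilde S\circ\Phi=S$ for a germ of $C^1$-diffeomorphism $\Phi:(M,q_0)\to(\tilde M,\tilde q_0)$.
\end{definition}

We always assume that $X_1(q_0)\wedge X_2(q_0)=0$. The {\it step} is the least integer $k+1$ such that brackets of length at most $k+1$ span $T_{q_0}M$; thus $k\ge1$.

Take any smooth curve through $q_0$ transversal to the line spanned by $X_1(q_0),X_2(q_0)$. There are coordinates $(x,y)$ centered at $q_0$ in which this curve is $\{x=0\}$ and the frame, after an orthogonal transformation depending on the point, has the form
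$$
\partial_x,\qquad f(x,y)\partial_y
$$
with a smooth $f$ (see \cite{ABS} and \cite[Procedure 1]{BCG}). Brackets of length $\ell+1\ge2$ are multiples of $\partial_y$ with coefficients in the ideal generated by $f,\partial_xf,\ldots,\partial_x^\ell f$, and $(\partial_x^\ell f)\partial_y$ is one of them. Hence $f(x,0)$ has a zero of order exactly $k$ at $x=0$. We normalize it by rescaling $y$.

\begin{definition}
Coordinates as above form an adapted chart if $f(x,0)=x^k+O(x^{k+1})$.
\end{definition}

The sign of $f$ has no effect on the distance. Therefore the {\it reflections} $x\mapsto-x$ and $y\mapsto-y$ produce new adapted charts, where $f$ is replaced by $(-1)^kf(-x,y)$ and $f(x,-y)$ respectively.

Put $\delta_\varepsilon(x,y)=(\varepsilon x,\varepsilon^{k+1}y)$ and $f_\varepsilon=\varepsilon^{-k}f\circ\delta_\varepsilon$. We work on bounded subsets of $\mathbb R^2$, and $\varepsilon$ is small and of either sign. The function $f_\varepsilon$ extends smoothly to $\varepsilon=0$:
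$$
f_\varepsilon=x^k+\sum_{j=1}^k\varepsilon^j\left(a_jx^{k+j}+b_jx^{j-1}y\right)+O(\varepsilon^{k+1}). \eqno (1)
$$
We say that the monomials $x^{k+j}$ and $x^{j-1}y$ have {\it order} $j$. A monomial is called {\it even} or {\it odd} according to the parity in $x$ of its product with $x^k$. So $x^{k+j}$ is odd when $j$ is odd, and $x^{j-1}y$ is odd when $j\equiv k\pmod 2$. A polynomial $h$ splits accordingly as $h=h_e+h_o$.

Let $S_\varepsilon$ be the distance from the origin for the frame $\partial_x,f_\varepsilon\partial_y$. Paths of bounded length from the origin stay in a bounded set independent of $\varepsilon$, so shortest paths exist. We have
$$
S\circ\delta_\varepsilon=|\varepsilon|S_\varepsilon,\qquad S_\varepsilon(x,0)=|x|,\qquad S_\varepsilon(x,y)>|x|\ \ \mbox{for}\ y\ne0. \eqno (2)
$$
The structure with $\varepsilon=0$ is called the {\it model}. Its unit sphere $\{S_0=1\}$ is denoted by $\Sigma$.

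The coefficient $a_1$ has a simple meaning. Where $f\ne0$, the Gaussian curvature is $K=(f\partial_x^2f-2(\partial_xf)^2)/f^2$. Along the geodesic $t\mapsto(t,0)$ this gives
$$
K(t,0)=-\frac{k(k+1)}{t^2}-\frac{2ka_1}t+O(1).
$$

\medskip\noindent{\bf Example}. At a tangency point, a generic structure has a frame $\partial_x$, $(y-x^2P(x))e^{Q(x,y)}\partial_y$ with $P(0)\ne0$, see \cite{ABS}. Here $k=2$, $b_1\ne0$ and
$a_1=P'(0)/P(0)+\partial_xQ(0,0)$.

\section{The exponential map}

We write covectors as $\lambda=p\,dx+\eta\,dy$. Along an abnormal extremal we have $p=0$ and $f_\varepsilon=0$, so $y$ is constant. Since $f_\varepsilon(x,0)\ne0$ for $x\ne0$, an abnormal path from the origin does not move. By the Pontryagin maximum principle, unit speed shortest paths from the origin are therefore projections of trajectories of the Hamiltonian $H_\varepsilon=\frac12(p^2+f_\varepsilon^2\eta^2)$ on the level $H_\varepsilon=\frac12$. In particular, they are smooth. The initial covector is $(\sigma,\eta)$, where $\sigma=\pm1$, $\eta\in\mathbb R$; let $E^\sigma_\varepsilon(t,\eta)$ be the point reached at time $t$.

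We need the first variation formula. Let the function $f=f^s$ and a unit speed geodesic from the origin depend smoothly on a parameter $s$. Its length $t(s)$, endpoint $q(s)$ and final covector $\lambda(s)$ satisfy
$$
\frac{dt}{ds}=\Bigl\langle\lambda(s),\frac{dq}{ds}\Bigr\rangle-\int_0^{t(s)}f^s\,\partial_sf^s\,\eta^2\,d\tau. \eqno (3)
$$
To see this, differentiate the identity $t=\int(p\,dx+\eta\,dy)$, integrate by parts, and use the Hamiltonian equations and the relation $H=\frac12$.

Define $\varphi$ by $\varphi''=-k\varphi^{2k-1}$, $\varphi(0)=0$, $\varphi'(0)=1$, so that $\varphi'^2+\varphi^{2k}=1$. This function is periodic. Let $T$ be its first positive zero, and put
$$
\psi(\tau)=\int_0^\tau\varphi^{2k}=\frac{\tau-\varphi\varphi'}{k+1},\qquad \kappa=\frac1{(k+1)T^k}.
$$
The optimal synthesis of the model is known (see \cite{B}); we recall the argument.

\begin{lemma}
Let $\varepsilon=0$. A point $(x,y)$ with $x\ne0$ is reached by exactly one shortest path, with $\sigma=\mathrm{sign}\,x$. A point $(0,y)\ne0$ is reached by exactly two, one for each $\sigma$. In all cases $E^\sigma_0$ is a local diffeomorphism at the corresponding $(t,\eta)$, and $\mathrm{sign}\,\eta=\mathrm{sign}\,y$. The sphere $\Sigma$ meets the vertical axis at $(0,\pm\kappa)$, where the final covectors are $(-\sigma,\pm T^k)$.
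\end{lemma}

\noindent{\bf Proof.} The momentum $\eta$ is constant. We have $E^\sigma_0(t,0)=(\sigma t,0)$ and, for $\eta\ne0$,
$$
E^\sigma_0(t,\eta)=\bigl(\sigma l\varphi(\tau),\ \mathrm{sign}(\eta)\,l^{k+1}\psi(\tau)\bigr),\qquad l=|\eta|^{-1/k},\quad \tau=t/l.
$$
If $\tau>T$, reflection of the arc $[0,T]$ in the vertical axis gives a nonsmooth path with the same length and endpoints. So $\tau\le T$ for a shortest path. Next,
$$
\varphi\psi'-(k+1)\psi\varphi'=\varphi-\tau\varphi'>0,\qquad 0<\tau\le T,
$$
because $(\varphi-\tau\varphi')'=k\tau\varphi^{2k-1}$. Thus the Jacobian with respect to $(l,\tau)$ does not vanish, and $\psi/\varphi^{k+1}$ increases from $0$ to $\infty$ on $(0,T)$. It follows that $E^\sigma_0$ maps $\{t>0,\ t|\eta|^{1/k}\le T\}$ bijectively onto $\{\sigma x\ge0\}\setminus\{0\}$. At $\eta=0$ its partial derivatives are $(\sigma,0)$ and $(0,t^{2k+1}/(2k+1))$. The last assertion is the case $t=1$, $\tau=T$. $\qquad\square$

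\medskip
Fix $q\ne0$ and a shortest path of the model that ends at $q$. Let $S^\sigma_\varepsilon$ be the $t$-component of the corresponding local inverse of $E^\sigma_\varepsilon$. We call it a {\it branch}. It is smooth in all variables, including $\varepsilon$, near $(0,q)$. By (3), $dS^\sigma_\varepsilon$ is the final covector of the geodesic.

\begin{lemma}
For small $\varepsilon$, in a fixed neighborhood of $q$, the function $S_\varepsilon$ is the minimum of the one or two branches defined at $q$.
\end{lemma}

\noindent{\bf Proof.} Clearly $S_\varepsilon\le S^\sigma_\varepsilon$. Let $\varepsilon_n\to0$, $q_n\to q$, and take shortest paths with $E^{\sigma_n}_{\varepsilon_n}(t_n,\eta_n)=q_n$; then $\limsup t_n\le S_0(q)$. Along these paths $|f_{\varepsilon_n}\eta|\le1$, whence $|\dot\eta|=|f_{\varepsilon_n}\partial_yf_{\varepsilon_n}|\eta^2\le C|\eta|$.

If $|\eta_n|\to\infty$ along a subsequence, then $f_{\varepsilon_n}\to0$ uniformly on the paths. Since $|\dot y|\le|f_{\varepsilon_n}|$ and $f_{\varepsilon_n}\to x^k$, this forces $q=0$. Hence $\eta_n$ is bounded. Every limit point of $(\sigma_n,t_n,\eta_n)$ defines a shortest path of the model, so $t_n=S^{\sigma_n}_{\varepsilon_n}(q_n)$ for large $n$. $\qquad\square$

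\medskip
In particular, $S/S_0\to1$ at the origin, and $S$ is comparable to $|x|+|y|^{1/(k+1)}$. The proof of Lemma~1 gives $\partial^2_yS_0(\pm1,0)=2k+1$. Together with (2), this shows that near $(\pm1,0)$
$$
S_\varepsilon=|x|+z_\varepsilon(x,y)^2,\qquad z_\varepsilon(x,0)=0,\quad\partial_yz_\varepsilon>0, \eqno (4)
$$
with $z_\varepsilon$ smooth in all variables. At the other points of $\Sigma$ the derivative $\partial_yS^\sigma_0=\eta$ has the sign of $y$. By compactness, all branches satisfy
$$
y\,\partial_yS^\sigma_\varepsilon\ge c\,y^2\quad\mbox{near}\ \Sigma, \eqno (5)
$$
with a constant $c>0$. Thus, near the origin, $S$ strictly increases with $|y|$ on each vertical half-line.

Near $(0,\pm\kappa)$ the two branches have independent differentials. The equations $S^+_\varepsilon=S^-_\varepsilon=1$ therefore have a unique solution $(\xi_\pm(\varepsilon),\zeta_\pm(\varepsilon))$ there, and it is smooth in $\varepsilon$. The sphere $\{S_\varepsilon=1\}$ has a corner at this point. It coincides with $\{S^+_\varepsilon=1\}$ for $x\ge\xi_\pm$ and with $\{S^-_\varepsilon=1\}$ for $x\le\xi_\pm$, as one sees from the covectors in Lemma~1. The loss of the tangent line at the common endpoint of two shortest paths is a general phenomenon, cf.\ \cite[Corollary 1]{A2}. We shall compare the two covectors at this endpoint.

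\begin{definition}
The upper and lower cut curves are
$$
c_\pm(r)=(x_\pm(r),y_\pm(r))=\delta_r(\xi_\pm(r),\zeta_\pm(r)).
$$
With primes denoting derivatives in $r$, we also set
$$
\nu_\pm=\left(\frac{f(c_\pm)}{y'_\pm}\right)^2,\qquad w_\pm=x'_\pm\nu_\pm .
$$
\end{definition}

For small $r>0$ we have $S(c_\pm(r))=r$, and $S$ is not differentiable at $c_\pm(r)$. At all other points of a punctured neighborhood of the origin $S$ is smooth. The functions in Definition~3 are smooth near $r=0$, and
$$
x_\pm=O(r^2),\quad y_\pm=\pm\kappa r^{k+1}+O(r^{k+2}),\quad \nu_\pm=O(r^2),\quad w_\pm=O(r^3).
$$
Here we use that $f(c_\pm)=r^kf_r(\xi_\pm,\zeta_\pm)$ and $f_0(0,\pm\kappa)=0$. By smoothness, expansions of these functions in $r$ may be differentiated.

The map $\delta_{-1}$ is an isometry between the structures with parameters $-\varepsilon$ and $\varepsilon$. It exchanges the upper and lower half-planes exactly when $k$ is even. Therefore
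$$
c_\pm(-r)=c_\mp(r)\quad(k\ \mbox{even}),\qquad c_\pm(-r)=c_\pm(r)\quad(k\ \mbox{odd}). \eqno (6)
$$
In both cases $x_++x_-$ is an even function, and $x_+-x_-$ has the parity of $r^{k+1}$.

Let $\gamma_\pm:[0,1]\to\{x\ge0\}$ be the shortest path of the model that ends at $(0,\pm\kappa)$, and put
$$
I_\pm(h)=T^{2k}\int_0^1(x^kh)(\gamma_\pm(t))\,dt.
$$
Then
$$
I_+(x^{k+j})=I_-(x^{k+j})>0,\qquad I_+(x^{j-1}y)=-I_-(x^{j-1}y)>0. \eqno (7)
$$

\begin{lemma}
If $\tilde f_\varepsilon-f_\varepsilon=\varepsilon^jh+O(\varepsilon^{j+1})$ with $j\ge1$, then
$$
\tilde x_\pm-x_\pm=-I_\pm(h_o)r^{j+1}+O(r^{j+2}),\qquad
\frac{\tilde y_\pm}{y_\pm}=1+(k+1)I_\pm(h_e)r^j+O(r^{j+1}).
$$
\end{lemma}

\noindent{\bf Proof.} Put $f^s=f_\varepsilon+s(\tilde f_\varepsilon-f_\varepsilon)$, $0\le s\le1$. By the implicit function theorem, the corner $(\xi_\pm,\zeta_\pm)$ and the two geodesics of length 1 that end there are smooth in $(\varepsilon,s)$. Formula (3) gives
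$$
\bigl\langle(-\sigma,\pm T^k)+O(\varepsilon),\ \partial_s(\xi_\pm,\zeta_\pm)\bigr\rangle
=\varepsilon^j\bigl(I_\pm(h_e)+\sigma I_\pm(h_o)\bigr)+O(\varepsilon^{j+1})
$$
for $\sigma=1$ and $\sigma=-1$. Solve these two equations, integrate in $s$, and use $\pm T^k\zeta_\pm=\frac1{k+1}+O(\varepsilon)$. $\qquad\square$

\medskip
Comparing $f$ with the model, we get
$$
x_\pm(r)=-I_\pm\bigl((a_1x^{k+1}+b_1y)_o\bigr)\,r^2+O(r^3). \eqno (8)
$$

\medskip\noindent{\bf Example}. For $k=2$ we have $\int_0^T\varphi^5=\pi/4$, so $x_\pm=-\frac{\pi a_1}{4T^2}r^2+O(r^3)$. If $a_1\ne0$, this is the cusp of \cite{BCGJ}. It is called asymmetric there; however, by (6) its two halves have the same leading coefficient and form a single smoothly parameterized curve.

\section{Main results}

We compare two germs $S$ and $\tilde S$, each written in an adapted chart.

\begin{theorem}
The germs are $C^1$-equivalent if and only if they have the same step $k+1$ and, possibly after reflections of one of the charts, there is $\beta\in\mathbb R$ such that for both signs
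$$
\tilde x_\pm=x_\pm+\beta y_\pm+O(r^{k+2}), \eqno (9)
$$
$$
\tilde w_\pm=w_\pm+O(r^{k+1}). \eqno (10)
$$
\end{theorem}

\begin{theorem}
Let $k=1$ or $k=2$. Two germs of step $k+1$ are $C^1$-equivalent if and only if $|a_1|=|\tilde a_1|$. Thus every germ is equivalent to the distance from the origin for exactly one of the frames
$$
\partial_x,\qquad (x^k+ax^{k+1})\partial_y,\qquad a\ge0.
$$
If the $C^1$-diffeomorphism is only required to map small spheres onto spheres, possibly of different radii, then there are exactly two classes in each of these steps: $a_1=0$ and $a_1\ne0$.
\end{theorem}

\noindent{\bf Remark.} In step 3 the coefficient $b_1$ is not an invariant. So the $C^1$ class of the distance does not detect the tangency: $x^2+ax^3$ and $y+x^2+ax^3$ define equivalent germs.

\medskip
For $k\ge3$, call a polynomial $f=x^k+\sum_{j=1}^k(a_jx^{k+j}+b_jx^{j-1}y)$ {\it reduced} if $b_k=0$ and $f$ contains no even monomials of order $j\ge k-2$. There are $2k-3$ free coefficients for odd $k$, and $2k-4$ for even $k$.

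\begin{theorem}
Let $k\ge3$. Every germ of step $k+1$ is $C^1$-equivalent to the germ defined by a reduced polynomial with the same $a_1$ and $b_1$. If $b_1x''_+(0)x''_-(0)\ne0$, then the reduced polynomial in the equivalence class is unique up to reflections.
\end{theorem}

By (8), the last condition excludes at most three lines in the $(a_1,b_1)$-plane.

\begin{prop}
Any two germs of the same step are equivalent by a bi-Lipschitz homeomorphism. A $C^\infty$-diffeomorphism $\Phi$ with $\tilde S\circ\Phi=S$ identifies the Taylor series at the centers of the Hamiltonians of the two structures.
\end{prop}

\noindent{\bf Proof of Theorem~1.} The area of $\{S\le r\}$ is comparable to $r^{k+2}$. Hence the step is an invariant, and we assume from now on that it is the same for both germs.

Fix one of the two cut curves and drop the index $\pm$ for the moment. Let $\lambda^+(r),\lambda^-(r)$ be the differentials of the two branches of $S$ at $c(r)$, $r>0$. Define a matrix $A(r)=(A_{ij}(r))$ by
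$$
\tilde\lambda^\sigma\circ A=\lambda^\sigma,\qquad\sigma=\pm1.
$$
Since $\langle\lambda^\sigma,c'\rangle=1=\langle\tilde\lambda^\sigma,\tilde c'\rangle$, we have $Ac'=\tilde c'$. Put $\mu=A_{11}-1$.

\begin{lemma}
The function $\mu$ extends smoothly to $r=0$, and $\mu(0)=0$. If (9) holds, then each of the conditions
$$
\lim_{r\to0}A_{12}=\beta,\qquad \mu x'=O(r^{k+1})
$$
is equivalent to (10).
\end{lemma}

\noindent{\bf Proof.} Write $\lambda^\sigma=(p^\sigma,\eta^\sigma)$. Then $\eta^\sigma=(1-p^\sigma x')/y'$. The relation $H=\frac12$ shows that the numbers $p^\sigma$ are the roots of
$$
p^2+\nu(1-px')^2=1.
$$
So $p^\sigma$ is a fixed smooth function of $(x',\nu)$ near $(0,0)$, equal to $-\sigma\sqrt{1-\nu}$ when $x'=0$.

Write $A\partial_x=\alpha\partial_x+\theta\tilde c'$. The equations $p^\sigma=\alpha\tilde p^\sigma+\theta$ determine $\alpha$ and $\theta$, and
$$
\mu=\alpha-1+\theta\tilde x'=\Psi(x',\nu,\tilde x',\tilde\nu).
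$$
Here $\Psi$ is smooth near zero, vanishes when $(x',\nu)=(\tilde x',\tilde\nu)$, and satisfies $\Psi(0,\nu,0,\tilde\nu)=\sqrt{(1-\nu)/(1-\tilde\nu)}-1$. This proves the first assertion.

Under (9) we have $\tilde x'-x'=O(r^k)$, so $\mu=(\tilde\nu-\nu)(\frac12+O(r))+O(r^k)$. Multiplication by $x'=O(r)$ gives
$$
\mu x'=(\tilde w-w)\bigl(\tfrac12+O(r)\bigr)+O(r^{k+1}).
$$
Finally, the first component of $Ac'=\tilde c'$ and (9) give
$$
(A_{12}-\beta)y'=-\mu x'+O(r^{k+1}).
$$
It remains to recall that $|y'|$ is comparable to $r^k$ and that $\mu x'$ is smooth. $\qquad\square$

\begin{lemma}
Let $\Phi=(\Phi_1,\Phi_2)$ be a $C^1$-equivalence. After reflections of the second chart, $D\Phi(0)=\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$ for some $\beta$, and (9), (10) hold with this $\beta$.
\end{lemma}

\noindent{\bf Proof.} The equality $\tilde S(\Phi(t,0))=|t|$ gives $\Phi_2(t,0)=O(|t|^{k+1})$. Hence $D\Phi(0)$ is upper triangular, and $\partial_y\Phi_2(0)\ne0$. Also, $\Phi$ preserves points of nondifferentiability, so it maps the pair $c_\pm(r)$ onto the pair $\tilde c_\pm(r)$.

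We first show that $\Phi$ is almost rigid on the horizontal axis. For $t\ne0$ we have $\partial_yS(t,0)=0$, that is,
$$
\partial_x\tilde S\,\partial_y\Phi_1+\partial_y\tilde S\,\partial_y\Phi_2=0.
$$
Since $|\partial_x\tilde S|\le1$, the derivative $\partial_y\tilde S(\Phi(t,0))$ is bounded. Put $r=|t|$ and $q=\delta_r^{-1}\Phi(t,0)$. Then $\tilde S_r(q)=1$ and $\partial_y\tilde S_r(q)=O(r^k)$. By (5), the second coordinate of $q$ is $O(r^k)$. By (4), the first one is $\pm1+O(r^{2k})$. After a reflection in $x$, if necessary, we obtain
$$
\Phi(t,0)=(t,0)+O(|t|^{2k+1}).
$$

Write $\partial_y\Phi(0)=(\beta,\vartheta)$ and integrate $\partial_y\Phi$ from $(x_\pm,0)$ to $c_\pm$:
$$
\Phi(c_\pm(r))=(x_\pm+\beta y_\pm,\ \vartheta y_\pm)+o(r^{k+1}).
$$
The second coordinate shows that $|\vartheta|=1$, and a reflection in $y$ makes $\vartheta=1$. Then $\Phi(c_\pm)=\tilde c_\pm$. The first coordinate gives (9), because a smooth function that is $o(r^{k+1})$ is $O(r^{k+2})$.

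The covectors $\lambda^\sigma$ are the limits of $dS$ at $c_\pm(r)$. Hence $D\Phi$ pulls the pair $\tilde\lambda^\sigma$ back to the pair $\lambda^\sigma$. It respects the labels $\sigma$: indeed, $\det D\Phi>0$, and
$$
\lambda^+\wedge\lambda^-=\frac{p^+-p^-}{y'_\pm}\,dx\wedge dy
$$
has the same sign for both structures. Thus $D\Phi(c_\pm(r))=A(r)$, so $A_{12}\to\beta$. Lemma~4 gives (10). $\qquad\square$

\medskip
We turn to sufficiency. Assume (9) and (10). Take a new adapted chart for the first structure, with vertical axis $\{x+\beta y=0\}$. The transition map is a smooth equivalence, and Lemma~5 applies to it with the same number $\beta$. We may therefore assume that $\beta=0$. By Lemma~4, on each cut curve the functions $d=\tilde x_\pm-x_\pm$ and $\mu$ satisfy
$$
d=O(r^{k+2}),\qquad\mu=O(r),\qquad\mu x'_\pm=O(r^{k+1}). \eqno (11)
$$
We construct $\Phi_1$ explicitly and then find $\Phi_2$ from the equation $\tilde S\circ\Phi=S$.

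\begin{lemma}
There is a function $g$, smooth in a punctured neighborhood of the origin and supported in a region $|x|\le C|y|^{1/(k+1)}$, with the following properties. First, $g=O(S^{k+2})$ and $dg=O(S)$. Second, the function $\Phi_1=x+g$ takes the value $\tilde x_\pm(r)$ at $c_\pm(r)$, and its differential there is the first row of $A(r)$.
\end{lemma}

\noindent{\bf Proof.} Let $\chi$ be a smooth function supported in $(-1,1)$ and equal to 1 near zero, and let $\omega(s)=s\chi(s)$. For $y>0$ define $\rho>0$ by $y=y_+(\rho)$, and put
$$
g(x,y)=d(\rho)\,\chi\Bigl(\frac x\rho\Bigr)+\mu(\rho)\rho^{k+1}\omega(s),\qquad s=\frac{x-x_+(\rho)}{\rho^{k+1}}.
$$
Use the lower cut curve in the same way for $y<0$, and put $g(x,0)=0$. On the support of $g$ we have $|x|\le\rho$, so $\rho$ is comparable to $S$.

By (11), $g=O(\rho^{k+2})$ and $\partial_xg=O(\rho)$. The $\rho$-derivative of the first term is $O(\rho^{k+1})$. That of the second term equals
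$$
(\mu\rho^{k+1})'\,\omega(s)-\mu\,\omega'(s)\bigl(x'_++(k+1)\rho^ks\bigr),
$$
which is also $O(\rho^{k+1})$, thanks to the last relation in (11). Dividing by $y'_+$, we get $\partial_yg=O(\rho)$.

Near $c_+(r)$ both cutoffs equal 1. Hence $\Phi_1(c_+)=\tilde x_+$ and $\partial_x\Phi_1(c_+)=A_{11}$. Differentiating the first identity in $r$, we see that $d\Phi_1$ agrees with the first row of $A$ also on the vector $c'_+$. The lower curve is treated in the same way. $\qquad\square$

\medskip
On the support of $g$, the relations (2) and (5) give
$$
S-|x|\ge cS,\qquad|\partial_yS|\ge cS^{-k}, \eqno (12)
$$
where the second inequality holds for each branch. It follows that $|\Phi_1|<S$ at all points near the origin with $y\ne0$. Since $\tilde S$ strictly increases with $|y|$, there is a unique small number $\Phi_2(x,y)$ such that
$$
\tilde S(\Phi_1,\Phi_2)=S,\qquad\mathrm{sign}\,\Phi_2=\mathrm{sign}\,y. \eqno (13)
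$$
The map $\Phi=(\Phi_1,\Phi_2)$ is continuous, and $\Phi(c_\pm(r))=\tilde c_\pm(r)$.

\begin{lemma}
The map $\Phi$ is $C^1$ near the origin, and $D\Phi(0)$ is the identity.
\end{lemma}

\noindent{\bf Proof.} The upper and lower halves of the sphere $\{S=r\}$ are locally Lipschitz graphs over $|x|<r$. By (12), their slopes are $O(r^k)$ on the support of $g$. Hence $\Phi_1$ strictly increases with $x$ along each half. So $\Phi$ sends the arcs to the right and to the left of $c_\pm(r)$ into the arcs to the right and to the left of $\tilde c_\pm(r)$, respectively.

In particular, a point outside the cut curves and the horizontal axis is sent to a point of the same kind. By (5) and the implicit function theorem, $\Phi$ is smooth there. Near a nonzero point of the horizontal axis we have $g=0$. After a dilation, (13) becomes
$$
\tilde z_r(x,\Phi^r_2)=z_r(x,y),\qquad\mbox{where}\quad\Phi^r=\delta_r^{-1}\circ\Phi\circ\delta_r. \eqno (14)
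$$
So $\Phi$ is smooth there too.

On each closed side of a cut curve, (13) reads $\tilde S^\sigma\circ\Phi=S^\sigma$, with the same $\sigma$ for both structures. Thus $\Phi$ is the restriction of a smooth map on each side. At $c_\pm(r)$ the differential $D$ of this map has the same first row as $A(r)$, and $\tilde\lambda^\sigma\circ D=\lambda^\sigma=\tilde\lambda^\sigma\circ A(r)$. Since $\tilde\eta^\sigma\ne0$, we get $D=A(r)$ for both $\sigma$. Therefore $\Phi$ is $C^1$ away from the origin.

It remains to show that $D\Phi(q_n)$ tends to the identity whenever $0\ne q_n\to0$. For the first row this follows from Lemma~6. Put $r=r_n=S(q_n)$ and pass to a subsequence such that $\bar q_n=\delta_r^{-1}q_n$ tends to a point $\bar q\in\Sigma$. By Lemma~6, $\Phi^r_1\to x$ in $C^1$ near $\bar q$. Then (13) implies $\Phi^r(\bar q_n)\to\bar q$.

If $\bar q$ is off the horizontal axis, we may assume that the relation $d\tilde S^\sigma_r\circ D\Phi^r=dS^\sigma_r$ holds at $\bar q_n$ with a fixed $\sigma$. Both branches converge in $C^1$ to $S^\sigma_0$, and $\partial_yS^\sigma_0(\bar q)\ne0$. Hence $d\Phi^r_2(\bar q_n)\to dy$. If $\bar q$ is on the axis, we reach the same conclusion from (14), since $\tilde z_0=z_0$. In both cases
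$$
\partial_x\Phi_2(q_n)=r^k\partial_x\Phi^r_2(\bar q_n)\to0,\qquad\partial_y\Phi_2(q_n)=\partial_y\Phi^r_2(\bar q_n)\to1.\qquad\square
$$

By the inverse function theorem, $\Phi$ is the required equivalence. Theorem~1 is proved. $\qquad\square$

\medskip
\noindent{\bf Proof of Theorem~2.} For $k\le2$ condition (10) always holds, because $w_\pm=O(r^3)$. By (6), $x_+-x_-=O(r^{k+1})$. So the difference of the two relations (9) can always be satisfied by a choice of $\beta$, while their sum does not involve $\beta$. By (6)--(8),
$$
x_++x_-=-2a_1I_+(x^{k+1})\,r^2+O(r^4).
$$
Hence (9) is solvable if and only if $\tilde a_1=a_1$. The reflection in $x$ changes the sign of $a_1$, and the reflection in $y$ preserves it. This proves the first assertion.

A dilation $\delta_\varepsilon$, $\varepsilon>0$, maps the spheres of the normal form with parameter $\varepsilon a$ onto the spheres of the normal form with parameter $a$. So all germs with $a_1\ne0$ have equivalent families of spheres. Conversely, a $C^1$-diffeomorphism that maps spheres onto spheres maps corners to corners, and hence cut curves to cut curves. By (6) and (8), the tangent rays of $c_+$ and $c_-$ at the origin are opposite if and only if $a_1=0$. This property separates the two classes. $\qquad\square$

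\medskip
\noindent{\bf Proof of Theorem~3.} Put $b(x)=\sum_{j=1}^kb_jx^{j-1}$, so that $f=yb(x)+O(|x|^k+y^2)$. On the cut curves $f/y=b(x)+O(r^{k-1})$. Therefore
$$
w_\pm=x'_\pm\,v_\pm^2\,b(x_\pm)^2+O(r^{k+1}),\qquad v_\pm=\frac{y_\pm}{y'_\pm}=\frac r{k+1}+O(r^2). \eqno (15)
$$
In the situation of Lemma~3, logarithmic differentiation gives
$$
\tilde v_\pm/v_\pm=1-jI_\pm(h_e)r^j+O(r^{j+1}). \eqno (16)
$$

{\it Existence.} Let $m$ be the odd number among $k-1$ and $k$. Take a reduced polynomial $\tilde f$ that has the same terms as $f$ in orders up to $k-3$, and the same odd terms in order $k-2$. Only the coefficient $\tilde a_m$ remains free, and $\tilde a_1=a_1$, $\tilde b_1=b_1$.

Lemma~3 with $j=k-2$ shows that $d_\pm=\tilde x_\pm-x_\pm=O(r^k)$. By (6),
$$
d_++d_-=C_1r^{m+1}+O(r^{k+2}),\qquad d_+-d_-=C_2r^{k+1}+O(r^{k+2}).
$$
By Lemma~3 with $j=m$, the constant $C_1$ is a nonconstant affine function of $\tilde a_m$. Choose $\tilde a_m$ so that $C_1=0$. Then (9) holds with $\beta=C_2/(2\kappa)$.

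Further, $\tilde v_\pm/v_\pm=1+O(r^{k-2})$ by (16). We have $\tilde b_i\ne b_i$ only for $i\ge\max\{2,k-2\}$, and then $x_\pm^{i-1}=O(r^{2i-2})=O(r^{k-2})$. Thus $\tilde b(\tilde x_\pm)-b(x_\pm)=O(r^{k-2})$. Since $x'_\pm v_\pm^2=O(r^3)$, formula (15) gives (10), and Theorem~1 applies.

{\it Uniqueness.} Let $f,\tilde f$ be reduced polynomials that define equivalent germs, where $b_1x''_+(0)x''_-(0)\ne0$. Reflections preserve reduced polynomials, so we may assume (9) and (10). Suppose that $\tilde f\ne f$, and let
$$
h=Bx^{k+j}+Dx^{j-1}y\ne0
$$
be the part of lowest order of $\tilde f-f$.

If $j<k$, then (9) and Lemma~3 give $I_\pm(h_o)=0$, so $h_o=0$ by (7). If $j=k$, then $D=0$, and the sum of the two relations (9) again gives $h_o=0$. Thus $h$ is even. As both polynomials are reduced, $j\le k-3$.

By our assumption, $w_\pm$ vanishes to order exactly 3. Hence (9), (10) and (15) imply
$$
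\left(\frac{\tilde v_\pm}{v_\pm}\right)^2\left(\frac{\tilde b(\tilde x_\pm)}{b(x_\pm)}\right)^2=1+O(r^{k-2})=1+O(r^{j+1}). \eqno (17)
$$
We also have $\tilde b(\tilde x_\pm)-b(x_\pm)=Dx_\pm^{j-1}+O(r^{j+1})$. If $j\ge3$ or $D=0$, the second factor in (17) is $1+O(r^{j+1})$. If $j=1$, it is a constant plus $O(r^2)$, and the constant must be 1. In all these cases (16) gives $I_\pm(h)=0$, contrary to (7).

The remaining case is $j=2$, $D\ne0$. Then $xy$ is even, so $k$ is odd and $y$ is an odd monomial. By (8) and (16), the coefficient of $r^2$ in (17) vanishes only if
$$
2I_\pm(h)+\frac D{b_1}\,I_\pm(a_1x^{k+1}+b_1y)=0.
$$
Subtracting the two equations, we get $D\bigl(2I_+(xy)+I_+(y)\bigr)=0$. This also contradicts (7). $\qquad\square$

\medskip
\noindent{\bf Proof of Proposition~1.} Define $\Phi$ by (13) with $\Phi_1=x$. The functions $\Phi^r_2$ are locally Lipschitz near $\Sigma$, uniformly in $r$. This follows from (5) away from the horizontal axis, and from (14) near it. Undoing the dilation, we see that the partial derivatives of $\Phi_2$ are bounded, so $\Phi$ is Lipschitz. Its inverse is obtained by exchanging $S$ and $\tilde S$.

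For the second assertion, identify the two surfaces by means of $\Phi$. Both Hamiltonians equal $\frac12$ on $dS$ at the smooth points of $S$. Give $x,y,p,\eta$ the weights $1,k+1,0,-k$. Suppose that the Taylor series of $\tilde H-H$ is not zero, and let $R$ be its part of lowest weight. This is a polynomial, homogeneous of degree 2 in $(p,\eta)$. Since $dS$ at $\delta_r(q)$ has the components $(\partial_xS_r(q),r^{-k}\partial_yS_r(q))$, letting $r\to0$ shows that $R$ vanishes on the graph of $dS_0$ over $\{x\ne0\}$.

So $R$ vanishes on an initial arc of each extremal of the model issuing from the origin. By analyticity, it vanishes on the whole extremal. If $\eta\ne0$, the point $(x,p)$ runs periodically over the oval $p^2+x^{2k}\eta^2=1$, while $y$ changes by a nonzero constant in each period. Being a polynomial in $y$, the function $R$ vanishes on these ovals for all $y$. Homogeneity in $(p,\eta)$ now gives $R=0$, a contradiction. $\qquad\square$

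\end{document}
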